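\documentclass[a4paper,USenglish]{lipics-v2018}

\usepackage{microtype}
\usepackage{mathtools}
\nolinenumbers
\hideLIPIcs

\title{A short proof that regular combinations preserve finite-memory determinacy}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof that regular combinations preserve finite-memory determinacy}
\authorrunning{Claude}
\Copyright{CC-BY}
\subjclass{Formal languages and automata theory}
\keywords{Games on graphs, finite memory, dominions}

\begin{document}
\maketitle

\begin{abstract}
Le Roux, Pauly and Randour proved that regular-predictability and the existence of finite-memory (FM) hypothetical subgame-perfect equilibria are jointly preserved when winning conditions are combined with regular languages by an arbitrary Boolean formula. We give a short, self-contained proof of their theorem in full generality. It replaces a nested recursion over games by the growth of two sets in one fixed game, and a single gluing lemma justifies every step. For prefix-independent conditions, the proof also lowers the known memory bound from non-elementary to singly exponential in the number of languages, relative to the memory needed for the base conditions.
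\end{abstract}

\section{Introduction}
\label{sec:intro}

\smallskip\noindent\textbf{Finite memory for combined objectives.} In reactive synthesis, a controller is a winning strategy in a \textit{two-player game on a graph}, and it can be built only if its memory is finite. Specifications usually have several parts, so one wants to know which ways of combining winning conditions keep the memory finite. Conjunction already fails: parity and mean-payoff conditions need no memory separately, but need infinite memory together~\cite{CHJ05}.

\smallskip\noindent\textbf{Regular combinations.} Le Roux, Pauly and Randour~\cite{LPR18} identified a general way of combining that does work. Take a Boolean algebra of winning conditions for which, after any history, finite automata can tell both \textit{who} wins and \textit{how} to win. Their main theorem says that this property persists when the algebra is extended with all conditions of the form ``no prefix of the play is in $L$'', for $L$ regular.

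\smallskip\noindent\textbf{Our contribution.} We give a simpler proof of that theorem, with the same hypotheses and the same conclusion. We work in the infinite graph of \textit{positions}, i.e., pairs of a history and a vertex. In this graph every strategy is memoryless and every winning condition is prefix-independent, because a position carries its own past. Winning strategies can therefore be glued as freely as in a parity game. The theorem becomes a covering statement: the positions are covered by two \textit{regular dominions}, one per player. We prove it by enlarging two such sets, initially empty.

\smallskip\noindent\textbf{Discussion.} Compared with the original proof, recalled in Sect.~\ref{sec:sota}, three things disappear. First, there is \textit{no recursion over games}: the game stays fixed, and the only auxiliary games are those that the hypothesis solves directly. Second, \textit{no reachability game} has to be solved: we choose the dominions maximal and look one move ahead. Third, there is \textit{no separate assembly} of predicting automata and of an equilibrium: one invariant yields both, and Lemma~\ref{lem:glue} maintains it. The proof of the theorem uses nothing beyond the closure properties of regular languages. It also makes the memory easy to count (Corollary~\ref{cor:memory}).

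\smallskip\noindent\textbf{Related work.} The closest work is~\cite{LPR18}, and we know of no other proof of its theorem. We keep one of its central observations: the positions that remain undecided form a restriction of a product arena, which neither player wants to leave. Our other tools are adapted from classical ones. Enlarging winning sets until the remainder is a subgame is standard for parity games, see Zielonka~\cite{Zie98}, and the term \textit{dominion} is due to Jurdzi\'nski, Paterson and Zwick~\cite{JPZ08}. Treating one rank at a time follows the usual algorithm for weak parity games, see~\cite{Cha08}. Recording which targets have been met is the usual approach to generalized reachability~\cite{FH10}.

Later general results on finite memory have different hypotheses and conclusions. They concern arena-independent memory~\cite{BLORV22}, $\Delta^0_2$ conditions whose residuals are well partially ordered~\cite{BLT22}, and unions of Boolean combinations of $\Sigma^0_2$ conditions~\cite{CO25}.

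\smallskip\noindent\textbf{Outline.} Sect.~\ref{sec:prelim} fixes the vocabulary and recalls the original proof. Sect.~\ref{sec:thm} states and proves the theorem, and then the memory bound. Sect.~\ref{sec:app} applies this bound, and Sect.~\ref{sec:req} records what the proof needs from the hypotheses.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Definitions}

The setting is that of~\cite{LPR18}, phrased in terms of positions. Let $C$ be a set of \emph{colors}. An \emph{arena} $O=\langle V_1,V_2,E,\Gamma\rangle$ consists of a finite directed graph on $V=V_1\uplus V_2$ without dead ends and a coloring $\Gamma\colon V\to C$. We fix an order on $V$ to break ties. A \emph{game} is a pair $(O,W)$, where $W\subseteq C^\omega$ is the \emph{winning condition}.

A \emph{position} is any pair $(w,v)\in C^*\times V$, whether or not the \emph{history} $w$ can occur in $O$. Player~$i$ \emph{owns} it if $v\in V_i$. Its \emph{successors} are the positions $(w\Gamma(v),v')$ with $(v,v')\in E$, and a \emph{move} leads from a position to a successor. A \emph{path} is an infinite sequence of consecutive moves. The histories along a path are prefixes of a unique $\rho\in C^\omega$, its \emph{play}. Player~1 wins the path if $\rho\in W$, and Player~2 wins it otherwise. Note that \emph{a path has the same play, hence the same winner, as each of its suffixes}.

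A \emph{strategy} $\sigma$ of Player~$i$ assigns to each position $(w,v)$ that he owns a vertex $v'$ with $(v,v')\in E$. A \emph{$\sigma$-move} is a move prescribed by $\sigma$ or any move from a position of the opponent. A \emph{$\sigma$-path} is a path made of $\sigma$-moves. As a path never repeats a position, the $\sigma$-paths are exactly the paths obtained by playing $\sigma$ against some strategy of the opponent. We say that $\sigma$ \emph{wins from} $p$ if Player~$i$ wins all $\sigma$-paths starting at $p$. His \emph{winning region} is the set of positions from which one of his strategies wins. The two winning regions are disjoint.

\begin{definition}
A pair of strategies $(\sigma_1,\sigma_2)$ is a \emph{hypothetical subgame-perfect equilibrium} (hSPE) if, from every position, the player who loses the path induced by $(\sigma_1,\sigma_2)$ still loses after any change of his own strategy.
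\end{definition}

An \emph{automaton} $\mathcal{A}$ is a complete deterministic finite-state automaton over $C$, and $\mathcal{A}(w)$ is its state after reading $w$. We say that $\mathcal{A}$ \emph{recognizes} a function $f$ on positions if $f(w,v)$ depends only on $(v,\mathcal{A}(w))$. Sets of positions are identified with their indicator functions. A function or set is \emph{regular} if some automaton recognizes it. The \emph{finite-memory} (FM) strategies are exactly the regular ones, the memory states being those of the automaton. An hSPE is FM if both of its strategies are.

Finitely many regular objects are always recognized by a common automaton, namely a product. Hence Boolean operations and definitions by cases preserve regularity. Also, \emph{a given automaton recognizes only finitely many sets of positions}.

\subsection{State of the art}
\label{sec:sota}

The proof in~\cite{LPR18} removes one regular language at a time. It first applies the induction hypothesis to the game in which this language is deemed to have been met. It then multiplies the arena by $2|V|$ automata, half of which come from that first call, and solves a reachability game for each player. This divides the product into five sets. The induction hypothesis is applied a second time, to a new game on one of these sets. Finally, the predicting automata and the equilibrium are each assembled from the pieces by a case distinction.

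For prefix-independent base conditions, $n$ vertices and $l$ languages with $m$-state automata, the resulting memory bound is $f(l,n)\le m^n\cdot f(l-1,n)\cdot f(l-1,nm^n)$. It is non-elementary in~$l$.

\section{Main theorem}
\label{sec:thm}

\subsection{Operations on arenas}

\begin{definition}[Product and restriction]
Let $\mathcal{A}$ have state set $Q$ and transition function $\delta$. The \emph{product} $O\times\mathcal{A}$ has vertex set $V\times Q$. The vertex $(v,q)$ has the owner and color of $v$, and has an edge to $(v',\delta(q,\Gamma(v)))$ for each $(v,v')\in E$.

If every vertex of $S\subseteq V$ has an edge into $S$, the \emph{restriction} $O|_S$ (also called simple restriction in~\cite{LPR18}) is the arena induced on $S$.
\end{definition}

\subsection{Regularly-predictable games and dominions}

\begin{definition}
A game is \emph{regularly-predictable} if, for each vertex $v$, the histories $w$ such that Player~1 can win from $(w,v)$ form a regular language. Since $V$ is finite, this says that his winning region is regular.
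\end{definition}

The next notion captures regular-predictability and FM hSPE at once.

\begin{definition}[Dominion]
A \emph{(regular) dominion} of Player~$i$ is a regular set $X$ of positions for which he has a regular strategy $\sigma$, called a \emph{witness}, such that every $\sigma$-move from $X$ ends in $X$, and he wins every $\sigma$-path within $X$.
\end{definition}

\begin{lemma}\label{lem:cover}
A game is regularly-predictable and has an FM hSPE iff its positions are covered by a dominion $X_1$ of Player~1 and a dominion $X_2$ of Player~2.
\end{lemma}

\begin{proof}
Given such a cover, the witness $\sigma_i$ of $X_i$ wins from every position of $X_i$. So $X_1$ and $X_2$ are the winning regions, and $(\sigma_1,\sigma_2)$ is an FM hSPE.

Conversely, let $(\sigma_1,\sigma_2)$ be an FM hSPE of a regularly-predictable game. Let $X_i$ be the set of positions from which the induced path is won by Player~$i$. By the hSPE property, $\sigma_i$ wins from all of $X_i$. So the complementary sets $X_1$ and $X_2$ are the winning regions, and they are regular. A $\sigma_i$-move from $p\in X_i$ to $p'$, followed by the induced path from $p'$, is a $\sigma_i$-path from $p$. Player~$i$ wins it, so $p'\in X_i$. Thus $X_i$ is a dominion with witness $\sigma_i$.
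\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $X$ be a dominion of Player~$i$, let $Y$ be a regular set, and let $\tau$ be a regular strategy of Player~$i$. If every $\tau$-move from $Y$ ends in $X\cup Y$, and Player~$i$ wins every $\tau$-path within $Y\setminus X$, then $X\cup Y$ is a dominion of Player~$i$.
\end{lemma}

\begin{proof}
Play the witness of $X$ on $X$, and $\tau$ elsewhere. This strategy is regular and keeps paths inside $X\cup Y$. Such a path either has a suffix within $X$ that follows the witness, or is a $\tau$-path within $Y\setminus X$. Player~$i$ wins it in both cases.
\end{proof}

\subsection{Regular combinations}

\begin{definition}\label{def:comb}
For a class $\mathcal{W}$ of winning conditions, $R_l(\mathcal{W})$ consists of the conditions
\[
\{\rho\in C^\omega \mid \varphi(\rho\in W_1,\dots,\rho\in W_k,\ \rho\notin L_1C^\omega,\dots,\rho\notin L_lC^\omega)\},
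\]
where $\varphi$ is a propositional formula, $W_1,\dots,W_k\in\mathcal{W}$, and $L_1,\dots,L_l\subseteq C^*$ are regular languages. Here $\rho\notin L_jC^\omega$ means that no prefix of $\rho$ is in $L_j$.
\end{definition}

\subsection{Two dominions cover the combined game}

\begin{theorem}[Le Roux, Pauly and Randour~\cite{LPR18}]\label{thm:main}
Assume the following.
\begin{itemize}
\item The class of arenas $\mathcal{O}$ is closed under products with automata and under restrictions.
\item The class of winning conditions $\mathcal{W}$ is closed under Boolean combinations.
\item Each game in $\mathcal{O}\times\mathcal{W}$ is regularly-predictable and has an FM hSPE.
\end{itemize}
Then, for every $l\in\mathbb{N}$, each game in $\mathcal{O}\times R_l(\mathcal{W})$ is regularly-predictable and has an FM hSPE.
\end{theorem}

\begin{proof}[Proof sketch]
We rank the positions by the languages that their history has avoided so far, and cover one rank at a time. Once the two dominions are maximal, the uncovered positions of the next rank form a subgame, and whoever leaves it enters the opponent's dominion. Inside it, the winning condition agrees with one from $\mathcal{W}$. So the hypothesis splits it in two, and we glue each part to the corresponding dominion.
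\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $O\in\mathcal{O}$ and a condition $W$ as in Definition~\ref{def:comb}. The \emph{rank} of a history $w$, and of a position $(w,v)$, is the $l$-bit number whose $j$-th bit is $1$ iff $w\notin L_jC^*$. The rank is a regular function, and no move increases it. For $0\le h<2^l$, substituting the bits of $h$ for the last $l$ arguments of $\varphi$ defines a condition $H_h\in\mathcal{W}$. A path of constant rank $h$ has the same winner for $W$ as for $H_h$.

We show by induction on $h\le 2^l$ that, in $(O,W)$, the positions of rank below $h$ are covered by a dominion $X_1$ of Player~1 and a dominion $X_2$ of Player~2. By Lemma~\ref{lem:cover}, the case $h=2^l$ is the theorem. For $h=0$, take the empty sets.

Given $X_1$ and $X_2$ for some $h<2^l$, let $\mathcal{A}$ recognize $X_1$, $X_2$ and the rank. As $\mathcal{A}$ recognizes finitely many sets, we may enlarge each $X_i$ to be \emph{maximal} among the dominions of Player~$i$ recognized by $\mathcal{A}$. Let $U$ be the set of positions of rank $h$ outside $X_1\cup X_2$. It is recognized by $\mathcal{A}$, and we may assume that it is nonempty.

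\smallskip\noindent\emph{Step 1: $U$ is a subgame.} We claim that
\begin{equation}\tag{$*$}\label{eq:trap}
\parbox{0.85\linewidth}{every $p\in U$ has a successor in $U$, and if Player~$i$ owns $p$, then its successors outside $U$ are in $X_{3-i}$.}
\end{equation}
Let $N_i$ consist of the positions of Player~$i$ with some successor in $X_i$, and of the opponent's positions with all successors in $X_i$. Since $(v,\mathcal{A}(w))$ determines $\mathcal{A}(w\Gamma(v))$, the automaton $\mathcal{A}$ recognizes $N_i$. It also recognizes the strategy that takes the first successor in $X_i$, or the first successor if none is in $X_i$. Under this strategy every move from $N_i$ ends in $X_i$. So $X_i\cup N_i$ is a dominion by Lemma~\ref{lem:glue}, and $N_i\subseteq X_i$ by maximality.

Now let Player~$i$ own $p\in U$. The successors of $p$ have rank at most $h$, so they lie in $U\cup X_1\cup X_2$. None is in $X_i$, because $p\notin N_i$. Not all are in $X_{3-i}$, because $p\notin N_{3-i}$. This proves~\eqref{eq:trap}.

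\smallskip\noindent\emph{Step 2: covering $U$.} Let $S\coloneqq\{(v,\mathcal{A}(w))\mid (w,v)\in U\}$. By~\eqref{eq:trap}, the restriction $O'\coloneqq(O\times\mathcal{A})|_S$ is defined, so it belongs to $\mathcal{O}$. Map $U$ into the positions of $O'$ by
\[
\iota(w,v)\coloneqq\bigl(w,(v,\mathcal{A}(w))\bigr).
\]
This map preserves owners and histories. As $\mathcal{A}$ recognizes $U$, we have $(w,v)\in U$ iff $(v,\mathcal{A}(w))\in S$. Hence, for $p\in U$, the map $\iota$ is a bijection from the successors of $p$ in $U$ to the successors of $\iota(p)$.

By hypothesis and Lemma~\ref{lem:cover}, the positions of $(O',H_h)$ are covered by dominions $Z_1,Z_2$, with witnesses $\sigma'_1,\sigma'_2$. Put $Y_i\coloneqq\iota^{-1}(Z_i)$, so that $Y_1\cup Y_2=U$. Let $\tau_i$ copy $\sigma'_i$ through $\iota$ on $U$, and take the first successor elsewhere. Both $Y_i$ and $\tau_i$ are recognized by the product of $\mathcal{A}$ with an automaton recognizing $Z_i$ and $\sigma'_i$. They satisfy the conditions of Lemma~\ref{lem:glue}:
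\begin{itemize}
\item If a $\tau_i$-move from $Y_i$ stays in $U$, its image is a $\sigma'_i$-move from $Z_i$, so it ends in $Y_i$. If it leaves $U$, it is a move of the opponent, so it ends in $X_i$ by~\eqref{eq:trap}.
\item A $\tau_i$-path within $Y_i$ has the same play as its image, a $\sigma'_i$-path within $Z_i$. So Player~$i$ wins it for $H_h$. It has constant rank $h$, so he also wins it for $W$.
\end{itemize}
Thus $X_1\cup Y_1$ and $X_2\cup Y_2$ are dominions, and they cover all positions of rank at most $h$.
\end{proof}

\smallskip\noindent\textbf{Prefix-independence.} A condition $H$ is \emph{prefix-independent} if $w\rho\in H\Leftrightarrow\rho\in H$ for all $w\in C^*$ and $\rho\in C^\omega$. Whether a player can win from a position then depends only on its vertex, so regular-predictability is automatic. In this case, one automaton $\mathcal{A}$ serves for the whole proof.

\begin{corollary}\label{cor:memory}
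Let $\mathcal{O}$ and $\mathcal{W}$ have the closure properties of Theorem~\ref{thm:main}, and let the conditions in $\mathcal{W}$ be prefix-independent. Suppose that each game in $\mathcal{O}\times\mathcal{W}$ with at most $N$ vertices has an hSPE with at most $\mu(N)$ memory states per player. Then each $n$-vertex game in $\mathcal{O}\times R_l(\mathcal{W})$ whose languages have automata with at most $m$ states has an hSPE with at most $m^l\cdot\mu(n\,m^l)$ memory states per player.
\end{corollary}

\begin{proof}
Make the accepting states of the $l$ automata absorbing. Their product $\mathcal{D}$ has at most $m^l$ states and recognizes the rank. We run the proof above with $\mathcal{A}=\mathcal{D}$ for every $h$, maintaining that $\mathcal{D}$ recognizes $X_1$ and $X_2$.

Maximality served only to obtain $N_i\subseteq X_i$. We obtain this instead by replacing $X_i$ with $X_i\cup N_i$ until it stops growing. All sets and strategies glued in this way are recognized by~$\mathcal{D}$.

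In Step~2, the proof of Lemma~\ref{lem:cover} lets us take the winning regions as $Z_1,Z_2$, with witnesses having at most $\mu(nm^l)$ memory states. Membership in $Z_i$ does not depend on the history, so $\mathcal{D}$ recognizes $Y_i$, as required. We also restart $\sigma'_i$ when rank $h$ is first reached. That is, we use $\iota(w,v)\coloneqq(w'',(v,\mathcal{D}(w)))$, where $w=w'w''$ and $w'$ is the shortest prefix of $w$ of rank $h$. This leaves $Y_i$ unchanged. Since $w'$ is constant along moves within $U$, the new map is still a bijection on successors, and it changes plays only by deleting a prefix. So Step~2 remains valid.

Consider the final witness of Player~$i$ at a position $(w,v)$. The pair $(v,\mathcal{D}(w))$ determines which of the glued strategies applies. That strategy either is recognized by $\mathcal{D}$, or consults $\mathcal{D}$ and the automaton of the strategy $\sigma'_i$ for the \emph{current} rank. It therefore suffices to store the state of $\mathcal{D}$ and one register with $\mu(nm^l)$ values, which is reset whenever the rank drops.
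\end{proof}

\section{Applications}
\label{sec:app}

\smallskip\noindent\textbf{Parity and mean-payoff.} Let $H$ be a parity condition or a mean-payoff threshold condition, and let $\mathcal{W}=\{\emptyset,H,C^\omega\setminus H,C^\omega\}$. These conditions are prefix-independent. On every finite arena, each player has one memoryless strategy that wins from his whole winning region~\cite{Zie98,EM79}, so we can take $\mu=1$. By Corollary~\ref{cor:memory}, $m^l$ memory states per player suffice for any Boolean combination of $H$ with $l$ regular languages, whatever the size of the arena.

\smallskip\noindent\textbf{Generalized reachability.} Visiting each of $l$ given sets of colors is a condition in $R_l(\{\emptyset,C^\omega\})$ with $m=2$, so Corollary~\ref{cor:memory} gives $2^l$ memory states. For every $l$, there is such a game that Player~1 wins, but not with fewer than $2^l-1$ memory states~\cite{FH10}. The exponential dependence on $l$ is thus necessary.

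\section{Discussion of the requirements}
\label{sec:req}

\smallskip\noindent\textbf{Arenas and base games.} The assumptions on $\mathcal{O}$ and on $\mathcal{O}\times\mathcal{W}$ are used at a single point, to cover the positions of $(O',H_h)$ in Step~2. Hypothetical histories matter there because the history of $\iota(p)$ need not label a walk of $O'$. Without prefix-independence, the automaton $\mathcal{A}$ may grow from one rank to the next, and we claim no memory bound in that case.

\smallskip\noindent\textbf{Boolean closure.} The closure of $\mathcal{W}$ serves only to put the conditions $H_h$ in $\mathcal{W}$. For a given game, it is enough that each $H_h$ is regularly-predictable and admits FM hSPE on the restrictions of products of $O$. (The recursion of~\cite{LPR18} ends at the same conditions.) This covers, for instance, the condition ``satisfy a parity condition if some prefix is in $L$, and a mean-payoff condition otherwise'', even though the conjunction of its two ingredients can require infinite memory.

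\end{document}
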